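\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pw}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\ee}{\mathrm{e}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{A short proof of extinction for the contact process on a dynamical
long range percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Seiler and Sturm proved that, under a first moment condition on the kernels,
the contact process on a dynamical long range percolation on $\Z$ dies out
once the edges are updated slowly enough. We give a short and self-contained
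proof under the same hypotheses. We show that the mean number of infected
vertices at time $nT$ is at most the $n$th power of the mean size at time $T$
of a contact process on a \emph{static} percolation graph. If $T$ is the
inverse of the update speed, then the law of this graph does not depend on the
speed and its clusters have finite mean size. The theorem then follows by
dominated convergence. The same inequality gives the immunization theorem of
Seiler and Sturm, with an explicit bound on the threshold.
\end{abstract}

\section{Introduction}
We consider the \emph{contact process on a dynamical long range percolation}
(CPDLP) of Seiler and Sturm \cite{SS}. Let $G=(V,E)$ be a connected transitive
graph of bounded degree, and let $\cE$ be the set of all pairs of distinct
vertices. Every such pair is called an edge, and its length is the distance in
$G$ between its endpoints. Fix kernels $p_e\in[0,1]$, not all zero, and
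$v_e\in(0,\infty)$, which depend only on the length of $e\in\cE$. The standing
assumption of \cite{SS} is that
\begin{equation}\label{eq:standing}
 R:=\sum_{y\neq x}v_{\{x,y\}}p_{\{x,y\}}<\infty
 \quad\text{and}\quad
 S:=\sum_{y\neq x}v_{\{x,y\}}^{-1}<\infty .
\end{equation}
By transitivity these sums do not depend on $x$. For a density parameter
$q\in(0,1]$ and a speed $\gamma>0$ put $\hat p_e:=qp_e$ and
$\hat v_e:=\gamma v_e$.

The CPDLP has two components. The \emph{background} $\bfB_t\subset\cE$ is the
set of edges open at time $t$. The edges evolve independently: $e$ opens at
rate $\hat v_e\hat p_e$, closes at rate $\hat v_e(1-\hat p_e)$, and is open at
time $0$ with its stationary probability $\hat p_e$. The \emph{infection
process} $\bfC_t\subset V$ is the set of vertices infected at time $t$. An
infected vertex recovers at a fixed rate $r>0$ and transmits the infection at
rate $\lambda>0$ along each open edge attached to it. A superscript indicates
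the initially infected set. The survival probability and the critical
infection rate are
\[
 \theta(\lambda,\gamma,q,C):=\Pw(\bfC^C_t\neq\emptyset\ \ \forall t\geq0),
 \qquad
 \lambda_c(\gamma,q):=\inf\{\lambda>0:\theta(\lambda,\gamma,q,\{x\})>0\},
\]
where $\inf\emptyset=\infty$.

\section{Main results}
We prove the two extinction theorems of \cite{SS}. The first is
\cite[Theorem~2.5]{SS}, to which we add the bound \eqref{eq:q0}.

\begin{theorem}[Immunization]\label{thm:immune}
There is a non-increasing function $q_0:(0,\infty)\to(0,1]$ such that
$\lambda_c(\gamma,q)=\infty$ for $q<q_0(\gamma)$ and
$\lambda_c(\gamma,q)<\infty$ for $q>q_0(\gamma)$. In the first case $\bfC^C$
dies out almost surely for every $\lambda>0$ and every finite $C\subset V$.
Moreover,
\begin{equation}\label{eq:q0}
 q_0(\gamma)\geq\min\Big\{1,\ \frac{1}{16R\max\{\gamma/r,\,8S\}}\Big\}.
\end{equation}
\end{theorem}

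The second is \cite[Theorem~2.7]{SS}. It has the longest proof in that paper
and is our main concern. When $G$ is the nearest neighbor lattice $\Z$ we
index kernels by the edge length $k\in\N=\{1,2,\dots\}$.

\begin{theorem}[Extinction for slow speed]\label{thm:slow}
Let $G=\Z$ and $q<1$, and suppose that
\begin{equation}\label{eq:moment}
 \sum_{k\in\N}kv_kp_k<\infty
 \quad\text{and}\quad
 \sum_{k\in\N}kv_k^{-1}<\infty .
\end{equation}
For each $\lambda>0$ there is a $\gamma^*=\gamma^*(\lambda,q)>0$ such that
$\theta(\lambda,\gamma,q,C)=0$ whenever $\gamma\leq\gamma^*$ and $C\subset\Z$
is finite. Consequently $\lambda_c(\gamma,q)\to\infty$ as $\gamma\to0$.
\end{theorem}

The proof shows in fact that $\E[|\bfC^C_{n/\gamma}|]\leq2^{-n}|C|$ for all
$\gamma\leq\gamma^*$ and $n\in\N$. The results of \cite{SS} on the upper
invariant law and on sufficient conditions for survival are neither used nor
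reproved here.

\subsection{Outline}
Section~\ref{sec:discussion} compares the argument with earlier work.
Section~\ref{sec:perc} bounds the mean cluster size of a static percolation by
counting paths, and Section~\ref{sec:graphical} recalls the graphical
representation. In Section~\ref{sec:comparison} we prove the comparison with a
static graph. Theorem~\ref{thm:immune} is deduced from it in
Subsection~\ref{sec:immune} and Theorem~\ref{thm:slow} in
Subsection~\ref{sec:slow}. These two subsections are independent of each
other.

\section{Discussion}\label{sec:discussion}
\subsection{Related literature}
The contact process goes back to Harris \cite{Har}. Linker and Remenik
\cite{LR} studied it on a nearest neighbor dynamical percolation. They proved
immunization on transitive graphs and extinction for slow speed on $\Z$.
Hil\'ario, Ungaretti, Valesin and Vares \cite{HUVV} extended the latter to all
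subcritical densities on $\Z^d$, by a multiscale renormalization which starts
from extinction on finite static clusters. Seiler and Sturm \cite{SS} adapted
the method of \cite{LR} to long range edges. Later work includes \cite{COSS}
on degree dependent dynamics and \cite{DM} on survival at slightly subcritical
densities. We know of no proof of Theorem~\ref{thm:slow} other than the one
in \cite{SS}.

Several ingredients below come from these papers. It is an idea of \cite{LR}
to cut time into blocks, to treat an edge as open during a whole block if it
is open at some moment of it, and to bound the conditional probability of this
event given the earlier blocks. Lemma~\ref{lem:edge} is a variant of their
estimate, which is quoted as \cite[Proposition~6.1]{SS}. Both papers conclude
with a first moment criterion for an auxiliary oriented percolation, and our
proof of Theorem~\ref{thm:immune} is close in spirit to theirs. The rescaling
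argument for the monotonicity of $q_0$ is also taken from \cite{LR}.

We claim no novelty for the percolation bounds in Section~\ref{sec:perc}.
Results of this type in one dimension go back to Schulman \cite{Sch} and to
Aizenman and Newman \cite{AN}, and grouping vertices into intervals is a
standard device, see \cite{NS}. We prove everything that we need.

\subsection{Discussion of the proof}
The proof of Theorem~\ref{thm:slow} in \cite{SS} confines the infection
between cut-points, whose existence is obtained from the ergodic theorem.
Cut-points are correlated, so they are replaced by cuts for short edges, and
these define a random partition of space-time into boxes. Three families of
variables record missing cuts, long edges between boxes and survival inside a
box. They are decoupled, assembled into an oriented percolation model, and
made small by a successive choice of scales.

None of these steps is needed here. We apply the first moment method to the
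infected vertices themselves, and we confine the infection to a cluster
instead of an interval. It is then enough to know that the cluster size is
integrable, which is a purely static question and is settled by a geometric
series. The infection rate enters only through the fact that a contact process
on a finite graph dies out.

The geometry of $\Z$ is used only for this integrability. Hence the conclusion
of Theorem~\ref{thm:slow} holds on any $G$ for which the percolation with the
probabilities \eqref{eq:b}, taken at $T=1/\gamma$, has finite mean cluster
size. These probabilities are larger than $\hat p_e$, so the method does not
reach the full subcritical range of \cite{HUVV} in higher dimensions.

\section{Long range percolation model}\label{sec:perc}
Let $b_e\in[0,1]$ depend only on the length of $e$, and let $W\subset\cE$
contain each edge $e$ independently with probability $b_e$. Write $K(x)$ for
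the cluster of $x$ in the graph $(V,W)$. Each vertex of $K(x)$ is the end of a
self-avoiding path in $W$ that starts at $x$. Therefore
\begin{equation}\label{eq:saw}
 \E[|K(x)|]\leq\sum_{\omega}\prod_{e\in\omega}b_e ,
\end{equation}
where $\omega$ runs over all finite self-avoiding paths from $x$ in $(V,\cE)$,
including the path with no steps. We call the product the \emph{weight} of
$\omega$.

\begin{proposition}\label{prop:perc}\leavevmode
\begin{enumerate}
\item[(i)] If $\beta:=\sum_{y\neq x}b_{\{x,y\}}<1$, then
$\E[|K(x)|]\leq(1-\beta)^{-1}$.
\item[(ii)] If $G=\Z$, $b_k<1$ for all $k$, and $\sum_{k\in\N}kb_k<\infty$,
then $\E[|K(x)|]<\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The paths with $n$ steps have total weight at most $\beta^n$.

(ii) The hypotheses give $c:=\prod_{k\in\N}(1-b_k)^k>0$. Choose $L\in\N$ so
large that
\[
 \varepsilon:=2\sum_{k>L}kb_k<c/2 .
\]
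Contract each interval $J_i:=\{iL+1,\dots,(i+1)L\}$ to a single vertex $i$,
and join $i\neq j$ if $W$ contains an edge between $J_i$ and $J_j$. Different
pairs $\{i,j\}$ involve disjoint sets of edges. So the result is again an
independent percolation on $\Z$, with probabilities $b'_{|i-j|}$, say. At most
$k$ edges of length $k$ connect $J_0$ to $J_1$, and an edge from $J_0$ to a
non-adjacent interval is longer than $L$. Thus
\[
 b'_1\leq1-c
 \quad\text{and}\quad
 \sum_{|j|\geq2}b'_{|j|}\leq2L\sum_{k>L}b_k\leq\varepsilon .
\]
Now apply \eqref{eq:saw} to the contracted model. A self-avoiding path with
exactly $n$ steps of length at least $2$ is divided by these steps into $n+1$
runs of nearest neighbor steps, which may be empty. A run cannot change
direction. So the possible runs from a given vertex have total weight at most
$1+2\sum_{l\geq1}(1-c)^l\leq2/c$. Each contracted vertex stands for $L$
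original ones, and hence
\[
 \E[|K(x)|]\leq L\sum_{n\geq0}(2/c)^{n+1}\varepsilon^n<\infty .\qedhere
\]
\end{proof}

\section{Graphical representation of the CPDLP}\label{sec:graphical}
Each edge $e$ carries a uniform label in $(0,1)$, which is resampled at rate
$\hat v_e$, and $e\in\bfB_t$ if its label at time $t$ is at most $\hat p_e$.
In addition, each edge carries a Poisson process of \emph{infection marks} of
rate $\lambda$, and each vertex a Poisson process of \emph{recovery marks} of
rate $r$. All of these processes are independent.

A \emph{$\bfB$-infection path} is a $V$-valued step function on a compact time
interval, with finitely many jumps, which meets no recovery mark and jumps
across an edge $e$ at time $t$ only if $e$ has an infection mark at $t$ and
$e\in\bfB_t$. As in \cite[Section~5]{SS}, $\bfC_t^C$ is defined as the set of
$y$ such that a $\bfB$-infection path leads from $C\times\{0\}$ to $(y,t)$. We
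use nothing about the process beyond this definition. It shows that
$\emptyset$ is absorbing, that $\bfC_t^C=\bigcup_{x\in C}\bfC_t^{\{x\}}$, and
that $\theta$ is non-decreasing in $\lambda$ and $q$ and non-increasing
in $r$.

Replacing $\bfB_t$ by a fixed set $W\subset\cE$ defines \emph{$W$-infection
paths}. These generate the ordinary contact process on the graph $(V,W)$.

\section{Comparison with a static long range percolation}
\label{sec:comparison}
Fix $T>0$. For $u>0$ let $h(u):=\int_0^1\ee^{-us}\,ds$, so that $h(u)<1$ and
$h(u)\leq1/u$. Define
\begin{equation}\label{eq:b}
 u_e:=\hat v_eT
 \quad\text{and}\quad
 b_e:=1-(1-\hat p_e)\big(1-h(u_e)\big)\ee^{-\hat p_eu_e}.
\end{equation}
Then $b_e<1$ whenever $\hat p_e<1$. Furthermore,
\begin{equation}\label{eq:bbound}
 b_e\leq2\hat p_eu_e+u_e^{-1}.
\end{equation}
Indeed, this is trivial for $u_e<1$, and for $u_e\geq1$ it follows from
$b_e\leq\hat p_e+h(u_e)+\hat p_eu_e$. For $n\geq0$ let
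\[
 W_n:=\bigcup_{t\in[nT,(n+1)T]}\bfB_t
\]
be the set of edges which are open at some moment of the $n$th time block.

\begin{lemma}\label{lem:edge}
Fix $e\in\cE$ and let $X_n$ be the indicator of $\{e\in W_n\}$. Then for all
$n\geq0$,
\[
 \Pw(X_n=1\mid X_0,\dots,X_{n-1})\leq b_e .
\]
\end{lemma}

\begin{proof}
We may assume $\hat p_e>0$. Put $\rho:=\hat p_e+(1-\hat p_e)h(u_e)$. First
start the edge in a given state, and let $\sigma$ be the first time at which
it is open, so that $\{X_0=1\}=\{\sigma\leq T\}$. Given $\sigma=s\leq T$, the
edge is open at time $T$ with probability
\[
 f(s):=\hat p_e+(1-\hat p_e)\ee^{-\hat v_e(T-s)},
\]
which is non-decreasing in $s$. The time $\sigma$ is either zero or
exponentially distributed. In both cases its distribution function is concave
on $[0,T]$, so its law given $\{\sigma\leq T\}$ is stochastically below the
uniform law on $[0,T]$. Hence, for either initial state,
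\[
 \Pw(e\in\bfB_T\mid X_0=1)\leq\frac1T\int_0^Tf(s)\,ds=\rho ,
\]
while on $\{X_0=0\}$ the edge is closed at time $T$.

For $n\geq1$ the history of the edge up to time $(n-1)T$ determines
$X_0,\dots,X_{n-2}$. The Markov property at that time therefore gives
\[
 \Pw(e\in\bfB_{nT}\mid X_0,\dots,X_{n-1})\leq\rho .
\]
This also holds for $n=0$, because $\hat p_e\leq\rho$. If the edge is closed
at time $nT$, then regardless of its past it stays closed up to time $(n+1)T$
with probability $\ee^{-\hat p_eu_e}$. Thus
\[
 \Pw(X_n=0\mid X_0,\dots,X_{n-1})\geq(1-\rho)\ee^{-\hat p_eu_e}=1-b_e .
 \qedhere
\]
\end{proof}

Let $W$ be a percolation with the probabilities \eqref{eq:b}, independent of
the marks. Let $(\xi_t)_{t\geq0}$ be the contact process on $(V,W)$ with rates
$\lambda$ and $r$, started from a single vertex $x$. Note that
$\xi_t\subset K(x)$ for all $t$. We set
\[
 m:=\E[|\xi_T|],
\]
where the expectation is over both $W$ and the marks. By transitivity $m$ does
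not depend on $x$.

\begin{proposition}\label{prop:comparison}
For all finite $C\subset V$ and $n\geq0$ we have
$\E[|\bfC^C_{nT}|]\leq m^n|C|$. In particular, if $m<1$ then $\bfC^C$ dies out
almost surely.
\end{proposition}

\begin{proof}
Let $A_n(x)$ be the set of $y$ such that a $W_n$-infection path leads from
$(x,nT)$ to $(y,(n+1)T)$. Define
\[
 D_0:=C\quad\text{and}\quad D_{n+1}:=\bigcup_{x\in D_n}A_n(x).
\]
Since $\bfB_t\subset W_n$ throughout the $n$th block, induction gives
$\bfC^C_{nT}\subset D_n$. The set $D_n$ is measurable with respect to the
$\sigma$-algebra $\cF_n$ generated by $W_0,\dots,W_{n-1}$ and by the infection
and recovery marks up to time $nT$.

The edges evolve independently of each other and of the marks. So, given
$\cF_n$, the events $\{e\in W_n\}$ are independent, and by
Lemma~\ref{lem:edge} their probabilities are at most $b_e$. The conditional
law of $W_n$ is therefore stochastically dominated by the law of $W$. The
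marks after time $nT$ are independent of $\cF_n$ and $W_n$ together, and
$A_n(x)$ can only grow when edges are added to $W_n$. It follows that
$\E[|A_n(x)|\mid\cF_n]\leq m$ for every $x$. Summing over $x\in D_n$ we get
\[
 \E[|D_{n+1}|\mid\cF_n]\leq m|D_n| ,
\]
which proves the first claim. The second follows because
$\theta(\lambda,\gamma,q,C)\leq\E[|\bfC^C_{nT}|]$ for all $n$.
\end{proof}

\subsection{The immunization phase}\label{sec:immune}
Here we choose $T$ large and then $q$ small, so that $x$ is likely to be
isolated in $W$ and to recover before time $T$.

\begin{proof}[Proof of Theorem~\ref{thm:immune}]
Take $T:=\max\{1/r,\,8S/\gamma\}$ and let $q\in(0,1]$ satisfy
$q\leq(16R\gamma T)^{-1}$. By \eqref{eq:standing} and \eqref{eq:bbound},
\[
 \beta=\sum_{y\neq x}b_{\{x,y\}}\leq2qR\gamma T+\frac{S}{\gamma T}\leq\frac14 .
\]
If $x\in\xi_T$, then $x$ has no recovery mark before time $T$ or some edge of
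$W$ is attached to $x$. Together with Proposition~\ref{prop:perc}(i) this
gives, for every $\lambda$,
\[
 m\leq\Pw(x\in\xi_T)+\E[|K(x)|-1]
 \leq\ee^{-rT}+\beta+\frac{\beta}{1-\beta}
 \leq\frac1\ee+\frac14+\frac13<1 .
\]
So $\lambda_c(\gamma,q)=\infty$ by Proposition~\ref{prop:comparison}, and
\[
 q_0(\gamma):=\sup\{q\in(0,1]:\lambda_c(\gamma,q)=\infty\}
\]
satisfies \eqref{eq:q0}. For $q>q_0(\gamma)$ we have
$\lambda_c(\gamma,q)<\infty$ by definition. For $q<q_0(\gamma)$ we have
$\lambda_c(\gamma,q)=\infty$ by monotonicity in $q$. In that case each
$\bfC^{\{x\}}$ dies out almost surely, and so does $\bfC^C$ for finite $C$.

Finally, let $a\geq1$. Multiplying $\lambda$, $\gamma$ and $r$ by $a$ is a
change of time scale and preserves the survival probability. Lowering the
recovery rate from $ar$ back to $r$ cannot decrease it. Hence
$\lambda_c(a\gamma,q)\leq a\lambda_c(\gamma,q)$, and so
$q_0(a\gamma)\leq q_0(\gamma)$.
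\end{proof}

\subsection{Extinction for slow background speed}\label{sec:slow}
Here we tie $T$ to the speed. Slowing down the background then leaves the law
of $W$ unchanged and gives $\xi$ more time to die out.

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Take $T:=1/\gamma$. Then $u_k=v_k$, so the probabilities $b_k$ in
\eqref{eq:b} do not depend on $\gamma$. Neither does the law of the process
$(\xi_t)_{t\geq0}$. We have $b_k<1$ because $q<1$, and by \eqref{eq:bbound}
and \eqref{eq:moment},
\[
 \sum_{k\in\N}kb_k\leq\sum_{k\in\N}k\big(2v_kp_k+v_k^{-1}\big)<\infty .
\]
Proposition~\ref{prop:perc}(ii) yields $\E[|K(x)|]<\infty$.

A contact process on a finite graph dies out almost surely, since there is
eventually a unit time interval in which every vertex has a recovery mark and
no edge has an infection mark. Thus $|\xi_t|\to0$ almost surely. As
$|\xi_t|\leq|K(x)|$, dominated convergence gives
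\[
 m=\E[|\xi_{1/\gamma}|]\longrightarrow0\quad\text{as }\gamma\to0 .
\]
Choose $\gamma^*>0$ such that $m\leq1/2$ for all $\gamma\leq\gamma^*$. For
these $\gamma$ and every finite $C$, Proposition~\ref{prop:comparison} gives
$\E[|\bfC^C_{n/\gamma}|]\leq2^{-n}|C|$ and $\theta(\lambda,\gamma,q,C)=0$. By
monotonicity in the infection rate, $\lambda_c(\gamma,q)\geq\lambda$ for all
$\gamma\leq\gamma^*$. Since $\lambda$ was arbitrary,
$\lambda_c(\gamma,q)\to\infty$ as $\gamma\to0$.
\end{proof}

\end{document}
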